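\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator*{\einf}{einf}
\DeclareMathOperator*{\esup}{esup}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dG}[1]{d\Gamma^{(L)}\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[Weak Harnack inequality without iteration]{The weak elliptic Harnack inequality without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Yu proved the weak elliptic Harnack inequality for regular Dirichlet
forms without killing part, assuming volume doubling, reverse volume doubling,
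the generalized capacity condition, a tail bound for the jump measure and the
Poincar\'e inequality. We give a short proof of their theorem. It rests on three
estimates for a single resolvent, each obtained from one test function, and it
needs neither a lemma of growth nor the John--Nirenberg inequality. It gives the
inequality with exponent $1$, and it does not use reverse doubling or the tail
bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

Moser's proof \cite{Moser} of the Harnack inequality for uniformly elliptic
operators, published in 1961, has two parts. An iteration bounds a positive
solution from below by one of its negative moments, and the John--Nirenberg
inequality compares negative moments with positive ones. For a non-negative
supersolution $u$ the outcome is the \emph{weak} Harnack inequality
\[
\Big(\fint_B u^p\,dx\Big)^{1/p}\le C\einf_B u .
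\]
For non-local operators one has to add a tail term on the right, which accounts
for the negative values of $u$ far away from $B$; see \cite{DKP,DK}.

On metric measure spaces, Grigor'yan, Hu and Lau \cite{GHL} derived the Harnack
inequality for strongly local Dirichlet forms from the Poincar\'e inequality and
a generalized capacity condition. Chen, Kumagai and Wang \cite{CKW} proved the
weak inequality for pure jump forms whose jump kernel has a pointwise upper
bound. In 2022, Hu and Yu \cite[Theorem 1.8]{HY} treated forms having both a
local part and a jump part, with a possibly singular jump measure. Their proof
passes through the Nash and Faber--Krahn inequalities, an energy-of-product
inequality from \cite{GHH24}, a lemma of growth obtained by De Giorgi iteration,
and a crossover lemma obtained from the John--Nirenberg inequality. The later
extension to $p$-energies by Chen and Yu \cite{CY} also proceeds by a lemma of
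growth and a crossover lemma; for the parabolic problem see Liu \cite{Liu}. In
2026, Eriksson-Bique \cite{EB} (for local forms) and Murugan \cite{Mur} (for
stable-like jump kernels) showed how to obtain cutoff Sobolev inequalities from
ordinary capacity bounds. Those results simplify the hypotheses of the known
theorems, and they are not used here.

Our aim is to simplify the proof. We shall
\begin{itemize}
\item prove the theorem of Hu and Yu in its full generality, with no iteration,
from textbook facts on Dirichlet forms (listed in the Appendix);
\item obtain from the same argument the exponent $p=1$, under fewer assumptions.
\end{itemize}

We work in the setting of \cite{HY}. Thus $(M,d)$ is a locally compact separable
metric space whose open balls $B(x,r)$ are precompact, and $\mu$ is a Radon
measure of full support. Every ball comes with a specified centre and radius,
and $\lambda B(x,r):=B(x,\lambda r)$. We write $(\cdot,\cdot)$ for the inner
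product of $L^2=L^2(M,\mu)$, and $u_A=\fint_Au\,d\mu$ for the mean of $u$ over
$A$. A number $\overline R\in(0,\operatorname{diam}M]$ is fixed throughout.

Condition $(\mathrm{VD})$ asks that $\mu(2B)\le C_\mu\mu(B)$ for all balls $B$.
It yields an exponent $d_2>0$ with
\begin{equation}\label{vd}
\frac{\mu(B(x,R))}{\mu(B(y,r))}\le C_\mu\Big(\frac{d(x,y)+R}{r}\Big)^{d_2}
\qquad(x,y\in M,\ 0<r\le R).
\end{equation}
The reverse condition $(\mathrm{RVD})$ asks that
$\mu(B(x,R))\ge c(R/r)^{d_1}\mu(B(x,r))$ for $0<r\le R<\overline R$, with
constants $c,d_1>0$.

The scaling function $w:M\times[0,\infty)\to[0,\infty)$ is continuous and
strictly increasing in its second variable, has $w(x,0)=0$, and satisfies
\begin{equation}\label{w}
C_1\Big(\frac Rr\Big)^{\beta_1}\le\frac{w(x,R)}{w(y,r)}
\le C_2\Big(\frac Rr\Big)^{\beta_2}
\qquad(0<r\le R,\ d(x,y)\le R),
\end{equation}
where $C_1,C_2>0$ and $0<\beta_1\le\beta_2$. For $B=B(x,r)$ put $w(B):=w(x,r)$.

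Let $(\E,\F)$ be a regular Dirichlet form in $L^2$ whose killing part vanishes:
\begin{equation}\label{bd}
\E(u,v)=\int_M\dG{u,v}+\iint_{M\times M}(u(x)-u(y))(v(x)-v(y))\,J(dx,dy).
\end{equation}
Here $\Gamma^{(L)}$ is the energy measure of the strongly local part, $J$ is the
symmetric jump measure, and functions are taken in their quasi-continuous
versions. Formula \eqref{bd} extends $\E$ to $\F':=\{v+a:v\in\F,\ a\in\mathbb R\}$.
We abbreviate $\E(u):=\E(u,u)$ and
$\Gamma^{(L)}\langle u\rangle:=\Gamma^{(L)}\langle u,u\rangle$. For an open set
$U$, let
\[
\E_U(u):=\int_U\dG{u}+\iint_{U\times U}(u(x)-u(y))^2J(dx,dy),
\]
and let $\F(U)$ be the closure in $\F$ of the continuous functions in $\F$ with
compact support in $U$. The class $\mathrm{cutoff}(U,V)$ consists of all
$\phi\in\F$ with $1_U\le\phi\le1_V$.

\begin{definition}[condition $(\mathrm{Gcap})$]
There is a constant $C_G$ with the following property. Given $x_0\in M$,
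$0<R<R+r<\overline R$ and $u\in\F'\cap L^\infty$, some
$\phi\in\mathrm{cutoff}(B(x_0,R),B(x_0,R+r))$, possibly depending on $u$,
satisfies
\[
\E(u^2\phi,\phi)\le\frac{C_G}{w(x_0,r)}\int_{B(x_0,R+r)}u^2\,d\mu .
\]
\end{definition}

\begin{definition}[condition $(\mathrm{PI})$]
There are constants $C_P>0$ and $\kappa\ge1$ such that
\[
\int_B(u-u_B)^2\,d\mu\le C_P\,w(B)\,\E_{\kappa B}(u)
\]
whenever $u\in\F'\cap L^\infty$ and $B$ is a ball of radius less than
$\overline R/\kappa$.
\end{definition}

\begin{definition}[conditions $(\mathrm{J}_0)$ and $(\mathrm{TJ})$]
Condition $(\mathrm J_0)$ means that $J(dx,dy)=J(x,dy)\mu(dx)$ for a transition
kernel $J(x,dy)$. Condition $(\mathrm{TJ})$ consists of $(\mathrm J_0)$ together
with the bound $J(x,B(x,R)^c)\le C/w(x,R)$ for all $x\in M$ and $R>0$.
\end{definition}

Condition $(\mathrm J_0)$ is purely qualitative, and it allows $J(x,\cdot)$ to
be singular. It is needed to define the tail
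\[
T_{U,V}(v):=\esup_{x\in U}\int_{V^c}|v(y)|\,J(x,dy),
\]
which, by the symmetry of $J$, does not depend on the version of $v$. A function
$u\in\F'$ is \emph{$f$-superharmonic} in $U$ if $\E(u,\psi)\ge(f,\psi)$ for all
$0\le\psi\in\F(U)$.

\begin{definition}[condition $(\mathrm{wEH})$]
There are constants $p,\delta,\sigma\in(0,1)$ and $C_H\ge1$ with the following
property. Let $B_r=B(x_0,r)$ and $B_R=B(x_0,R)$, where $0<r\le\delta R$ and
$R<\sigma\overline R$, and let $f\in L^\infty(B_R)$. Then every
$u\in\F'\cap L^\infty$ which is non-negative and $f$-superharmonic in $B_R$
satisfies
\begin{equation}\label{weh}
\Big(\fint_{B_r}u^p\,d\mu\Big)^{1/p}\le C_H\Big(\einf_{B_r}u+w(B_r)
\big(T_{\frac34B_R,B_R}(u_-)+\|f\|_{L^\infty(B_R)}\big)\Big).
\end{equation}
\end{definition}

\begin{theorem}\label{main}
Suppose that a regular Dirichlet form without killing part satisfies
$(\mathrm{VD})$, $(\mathrm{Gcap})$, $(\mathrm{PI})$ and $(\mathrm J_0)$. Then
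\eqref{weh} holds with $p=1$ and $\delta=1/(6\kappa)$, for all $R<\overline R$.
The constant $C_H$ depends only on the constants in $(\mathrm{VD})$,
$(\mathrm{Gcap})$, $(\mathrm{PI})$ and \eqref{w}. In particular,
\begin{equation}\label{hy}
(\mathrm{VD})+(\mathrm{RVD})+(\mathrm{Gcap})+(\mathrm{TJ})+(\mathrm{PI})
\Rightarrow(\mathrm{wEH}).
\end{equation}
\end{theorem}

The implication \eqref{hy} is \cite[Theorem 1.8]{HY}. The comparison of
different formulations of $(\mathrm{wEH})$ in \cite[Theorem 1.9]{HY} is a
separate result, which we neither use nor reprove.

Here is the idea of the proof. Given a ball $B$, let $G$ be the normalized
resolvent at time scale $w(B)$, with Dirichlet condition outside $4\kappa B$.
Let $h=Gg$, where $g\ge0$ vanishes outside $B$ and has mean $1$ on $B$. In
Section~\ref{s:res} we test the equation for $h$ three times.
\begin{enumerate}
\item The test function $\phi^2$, where $\phi$ is the cutoff that
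$(\mathrm{Gcap})$ assigns to $\sqrt{h+\varepsilon}$, shows that $h$ keeps a
fixed part of the mass of $g$ in $2B$.
\item The test function $h\wedge 2t$ shows that this mass cannot concentrate on
a small set.
\item The test function $\phi^2/(h+\varepsilon)$, with another cutoff $\phi$,
then bounds the mean of $\ln (h+\varepsilon)$ over $2B$ from below.
\end{enumerate}
By symmetry and Jensen's inequality, it follows that $G^2g\ge c$ on $B$. In
Section~\ref{s:pf} we observe that a non-negative superharmonic function
satisfies $u\ge G^2u$ up to the error term in \eqref{weh}. This gives the
theorem.

Most of these ingredients are classical. Step (2) is the truncation argument for
Green functions of Stampacchia \cite{St} and Gr\"uter and Widman \cite{GW}, with
the Poincar\'e inequality applied on a net of small balls as in Saloff-Coste
\cite{SC}. Step (3) is Moser's logarithmic estimate \cite{Moser}, written by
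means of Picone's identity; for jump forms compare \cite[Lemma 3.7]{GHH18}. The
passage from a logarithmic mean to a pointwise lower bound by symmetry is how
Fabes and Stroock \cite{FS}, following Nash \cite{Nash}, estimate the heat
kernel. The exponent $1$ is the usual consequence of a lower bound of this kind,
and we claim no priority for it. Treating $u_-$ as a source term is also a
familiar device; see for instance \cite{DK}.

What we have not found in the literature is step (1), in which $(\mathrm{Gcap})$
is applied to the square root of the potential itself. It gives at once a lower
bound for the mean exit time (Remark~\ref{r:exit}). That bound is derived from
the lemma of growth in \cite{GHH24}, and from $(\mathrm{wEH})$ in
\cite[Lemma 6.3]{HY}, where a potential is paired with a fixed cutoff function.
Having it at the outset is what removes the iteration. Our argument relies on
linearity, symmetry and the precise form of $(\mathrm{Gcap})$, so it does not
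cover the nonlinear results of \cite{CY}.

The letters $C,c$ denote positive constants which may change from line to line
and have the same dependence as $C_H$ in Theorem~\ref{main}. The labels
(A1)--(A4) refer to the Appendix.

\section{A lower bound for the resolvent}\label{s:res}

Throughout this section we assume $(\mathrm{VD})$, $(\mathrm{Gcap})$ and
$(\mathrm{PI})$. Fix a ball $B=B(x_0,r)$ with $4\kappa r<\overline R$, and set
\[
\Omega:=4\kappa B,\qquad W:=w(B).
\]
For $g\in L^\infty(\Omega)$, let $Gg$ be the unique $h\in\F(\Omega)$ such that
\begin{equation}\label{res}
W\E(h,\psi)+(h,\psi)=(g,\psi)\qquad\text{for all }\psi\in\F(\Omega).
\end{equation}
By (A4), the operator $G$ is symmetric, preserves positivity and satisfies
$G1\le1$.

In the next three lemmas, $g$ is a bounded function and
\begin{equation}\label{g}
g\ge0,\qquad g=0\ \text{ outside }B,\qquad\int_Bg\,d\mu=\mu(B),\qquad h:=Gg.
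\end{equation}
Then $h$ is bounded and non-negative on $M$, and
\begin{equation}\label{l1}
\int_Mh\,d\mu=(g,G1)\le\mu(B).
\end{equation}
No constant below depends on $g$. We begin with a converse to \eqref{l1}.

\begin{lemma}\label{l:mass}
With $c_0:=(1+2C_G)^{-1}$, we have $\displaystyle\int_{2B}h\,d\mu\ge c_0\,\mu(B)$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$ and $v:=h+\varepsilon$. By (A1), $\sqrt v\in\F'\cap L^\infty$.
Condition $(\mathrm{Gcap})$, applied to $\sqrt v$, gives
$\phi\in\mathrm{cutoff}(B,2B)$ with
\[
W\E(v\phi,\phi)\le C_G\int_{2B}v\,d\mu .
\]
Using the Leibniz rule in the local part of \eqref{bd} and expanding the
integrand in the jump part, we find
\[
2\E(v\phi,\phi)-\E(v,\phi^2)
=2\int v\,\dG{\phi}+\iint(v(x)+v(y))(\phi(x)-\phi(y))^2J(dx,dy)\ge0 .
\]
Now $\E(h,\phi^2)=\E(v,\phi^2)$, and $\phi^2\in\F(\Omega)$ by (A2). Hence
\eqref{res} gives
\[
\mu(B)=(g,\phi^2)=W\E(h,\phi^2)+(h,\phi^2)
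\le2C_G\int_{2B}(h+\varepsilon)\,d\mu+\int_{2B}h\,d\mu .
\]
Let $\varepsilon\to0$.
\end{proof}

Next we show that the large values of $h$ carry little mass.

\begin{lemma}\label{l:level}
Put $\nu:=\beta_1/d_2$ and $t_0:=3^{d_2}C_\mu$. Then
\[
\mu(2B\cap\{h>2t\})\le C\,t^{-1-\nu}\mu(B)\qquad\text{for all }t\ge t_0 .
\]
\end{lemma}

\begin{proof}
Let $v:=h\wedge2t\in\F(\Omega)$. By \eqref{markov} and \eqref{res},
\begin{equation}\label{trunc}
W\E(v)\le W\E(h,v)\le(g,v)\le2t\,\mu(B).
\end{equation}
Set $s:=(t_0/t)^{1/d_2}r\le r$, and choose a maximal $s$-separated subset
$\{x_i\}$ of $2B$. The balls $B_i:=B(x_i,s)$ cover $2B$. The balls $\frac12B_i$
are disjoint, so by $(\mathrm{VD})$ the balls $\kappa B_i$ have bounded overlap.
Therefore $\sum_i\E_{\kappa B_i}(v)\le C\E(v)$.

Since $d(x_0,x_i)<2r$, we get from \eqref{l1}, \eqref{vd} and \eqref{w} that
\[
v_{B_i}\le\frac{\mu(B)}{\mu(B_i)}\le t_0\Big(\frac rs\Big)^{d_2}=t,
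\qquad
w(B_i)\le C\Big(\frac sr\Big)^{\beta_1}w(2B)\le Ct^{-\nu}W .
\]
In particular, $v-v_{B_i}\ge t$ on $\{h>2t\}$. Applying $(\mathrm{PI})$ on each
$B_i$ and then \eqref{trunc}, we obtain
\[
t^2\mu(2B\cap\{h>2t\})\le\sum_i\int_{B_i}(v-v_{B_i})^2d\mu
\le Ct^{-\nu}W\E(v)\le Ct^{1-\nu}\mu(B).\qedhere
\]
\end{proof}

The two lemmas force $h$ to be bounded below on a fixed portion of $2B$. The
logarithmic estimate turns this into a bound for the mean of its logarithm.

\begin{lemma}\label{l:log}
For every $\varepsilon>0$ we have
$\displaystyle\fint_{2B}\ln(h+\varepsilon)\,d\mu\ge-C$, with $C$ independent of
$\varepsilon$.
\end{lemma}

\begin{proof}
\emph{Step 1: a set on which $h$ is not small.} Integrating the bound of
Lemma~\ref{l:level} in $t$, we find a constant $L$ such that
$\int_{2B}(h-L)_+\,d\mu\le\frac{c_0}3\mu(B)$. Let $a:=c_0/(3C_\mu)$ and
$S:=2B\cap\{h>a\}$. On $2B$ we have $h\le a+L1_S+(h-L)_+$. Integrating this over
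$2B$ and using Lemma~\ref{l:mass}, we get
\begin{equation}\label{S}
\mu(S)\ge\frac{c_0}{3L}\,\mu(B).
\end{equation}

\emph{Step 2: the energy of the logarithm.} Put $v:=h+\varepsilon$ and
$\ell:=\ln v$. Both $\ell$ and $1/v$ belong to $\F'\cap L^\infty$, by (A1).
Condition $(\mathrm{Gcap})$, applied to the constant function $1$, gives
$\phi\in\mathrm{cutoff}(2\kappa B,3\kappa B)$ with $W\E(\phi)\le C_G\mu(\Omega)$.
We claim that
\begin{equation}\label{picone}
\E_{2\kappa B}(\ell)\le\E(\phi)-\E(v,\phi^2/v).
\end{equation}
By the Leibniz and chain rules, the local part of the right-hand side is the
total mass of the measure
\[
\dG{\phi}-2\phi\,\dG{\phi,\ell}+\phi^2\,\dG{\ell}.
\]
This measure is non-negative by the Cauchy--Schwarz inequality. On $2\kappa B$,
where $\phi=1$, it equals $\dG{\ell}$. The integrand of the jump part is
\[
(\phi(x)-\phi(y))^2-(v(x)-v(y))\Big(\frac{\phi(x)^2}{v(x)}-\frac{\phi(y)^2}{v(y)}\Big)
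=v(x)v(y)\Big(\frac{\phi(x)}{v(x)}-\frac{\phi(y)}{v(y)}\Big)^2 .
\]
It is non-negative everywhere, and for $x,y\in2\kappa B$ it equals
\[
2\cosh(\ell(x)-\ell(y))-2\ge(\ell(x)-\ell(y))^2 .
\]
This proves \eqref{picone}.

By (A2) we may take $\psi=\phi^2/v$ in \eqref{res}. Since $g\ge0$ and $h\le v$,
\[
-W\E(v,\phi^2/v)=(h-g,\phi^2/v)\le\mu(\Omega).
\]
Thus $W\E_{2\kappa B}(\ell)\le(C_G+1)\mu(\Omega)$. Now $(\mathrm{PI})$ on $2B$,
together with \eqref{vd} and \eqref{w}, gives
\begin{equation}\label{var}
\int_{2B}(\ell-\ell_{2B})^2\,d\mu\le C\mu(B).
\end{equation}

\emph{Step 3.} As $\ell\ge\ln a$ on $S$, it follows from \eqref{S} and
\eqref{var} that
\[
\ln a-\ell_{2B}\le\fint_S(\ell-\ell_{2B})\,d\mu
\le\Big(\frac1{\mu(S)}\int_{2B}(\ell-\ell_{2B})^2d\mu\Big)^{1/2}\le C .\qedhere
\]
\end{proof}

\begin{proposition}\label{p:low}
If $g_1,g_2$ are bounded, non-negative and vanish outside $B$, then
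\[
(Gg_1,Gg_2)\ge\frac{c}{\mu(B)}\int_Bg_1\,d\mu\int_Bg_2\,d\mu .
\]
\end{proposition}

\begin{proof}
By homogeneity we may assume that $g_1$ and $g_2$ both satisfy \eqref{g}. Let
$h_i:=Gg_i$. Jensen's inequality and Lemma~\ref{l:log} give
\[
\fint_{2B}(h_1+\varepsilon)(h_2+\varepsilon)\,d\mu
\ge\exp\Big(\fint_{2B}\ln(h_1+\varepsilon)\,d\mu
+\fint_{2B}\ln(h_2+\varepsilon)\,d\mu\Big)\ge e^{-2C}.
\]
Letting $\varepsilon\to0$, we get $(h_1,h_2)\ge e^{-2C}\mu(B)$.
\end{proof}

\begin{remark}\label{r:exit}
Lemma~\ref{l:mass} uses only $(\mathrm{Gcap})$. Applied to a multiple of $1_A$
with $A\subset B$, it gives $c_0\mu(A)\le(G1_A,1)=\int_AG1\,d\mu$. Hence
$G1\ge c_0$ a.e.\ on $B$. In terms of the semigroup $P^\Omega_t$ of
$(\E,\F(\Omega))$ we have $WG=\int_0^\infty e^{-t/W}P_t^\Omega\,dt$. So
$(\mathrm{Gcap})$ alone implies that the mean exit time
$\int_0^\infty P_t^\Omega1\,dt$ is at least $c_0w(B)$ a.e.\ on $B$.
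\end{remark}

\section{Proof of the weak elliptic Harnack inequality}\label{s:pf}

It remains to compare a superharmonic function with its resolvent. For this we
need the usual comparison principle, in the notation of Section~\ref{s:res}.

\begin{lemma}\label{l:comp}
Let $g\in L^\infty(\Omega)$, and let $v\in\F'\cap L^\infty$ be non-negative on
$M$. If
\[
W\E(v,\psi)+(v,\psi)\ge(g,\psi)\qquad
\text{for all }0\le\psi\in\F(\Omega)\cap L^\infty,
\]
then $Gg\le v$.
\end{lemma}

\begin{proof}
Let $z:=Gg-v$. Quasi-everywhere outside $\Omega$ we have $z=-v\le0$, so
$z_+\in\F(\Omega)\cap L^\infty$ by (A1) and (A2). Subtracting the hypothesis
from \eqref{res}, with $\psi=z_+$, gives $W\E(z,z_+)+(z_+,z_+)\le0$. The first
term is non-negative by \eqref{markov}, and so $z_+=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $R<\overline R$ and $0<r\le R/(6\kappa)$. Let $u\in\F'\cap L^\infty$ be
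non-negative and $f$-superharmonic in $B_R$. We apply Section~\ref{s:res} to
$B:=B_r$, so that $\Omega=4\kappa B\subset\frac23B_R$. Put
\[
T:=T_{\frac34B_R,B_R}(u_-),\qquad k:=W\big(2T+\|f\|_{L^\infty(B_R)}\big).
\]
If $T=\infty$ there is nothing to prove, so let $T<\infty$.

Let $0\le\psi\in\F(\Omega)\cap L^\infty$. The function $u_-$ vanishes on $B_R$,
and $\psi$ vanishes on $M\setminus\overline\Omega$. These two open sets cover
$M$, so the local part of $\E(u_-,\psi)$ is zero by (A3). Since $u_-\psi=0$, the
symmetry of $J$ and $(\mathrm J_0)$ give
\[
\E(u_-,\psi)=-2\int_\Omega\psi(x)\int_{B_R^c}u_-(y)\,J(x,dy)\,\mu(dx)
\ge-2T\int_\Omega\psi\,d\mu .
\]
Adding $\E(u,\psi)\ge(f,\psi)$ and using $u_+=u+u_-$, we get
$W\E(u_+,\psi)\ge-(k,\psi)$. As $u_+=u$ on $\Omega$, the function $v:=u_++k$
therefore satisfies
\[
W\E(v,\psi)+(v,\psi)\ge(u,\psi).
\]
By Lemma~\ref{l:comp}, $Gu\le u+k$ on $\Omega$, where $G$ acts on the
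restriction of $u$ to $\Omega$. Applying $G$ once more and using $G1\le1$, we
obtain
\begin{equation}\label{G2}
G^2u\le Gu+k\le u+2k\qquad\text{a.e.\ on }\Omega .
\end{equation}

Let $A\subset B$ be measurable. On $\Omega$ we have $u\ge u1_B$. Hence
\eqref{G2}, the symmetry of $G$ and Proposition~\ref{p:low} yield
\[
\int_A(u+2k)\,d\mu\ge(G^2u,1_A)\ge\big(G(u1_B),G1_A\big)
\ge c\,\mu(A)\fint_Bu\,d\mu .
\]
Since $A$ is arbitrary, we conclude that
\[
c\fint_{B_r}u\,d\mu\le\einf_{B_r}u+2k
\le\einf_{B_r}u+4w(B_r)\big(T+\|f\|_{L^\infty(B_R)}\big).
\]
This is \eqref{weh} with $p=1$. By H\"older's inequality, \eqref{weh} then holds
for every $p\in(0,1)$ with the same constant. Thus $(\mathrm{wEH})$ holds with
any $p,\sigma\in(0,1)$. Finally, $(\mathrm{TJ})$ includes $(\mathrm J_0)$, which
gives \eqref{hy}.
\end{proof}

\section{Appendix}

The following facts were used above. They hold for every regular Dirichlet form
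without killing part, and involve none of the conditions of Theorem~\ref{main}.
They are stated in \cite{FOT} for $\F$, and pass to $\F'$ by adding constants.

\begin{enumerate}
\item[(A1)] \emph{Contractions} \cite[Section 1.4]{FOT}. The space
$\F'\cap L^\infty$ is an algebra, and $\F\cap L^\infty$ is an ideal in it. If
$u\in\F'$ and $\Psi:\mathbb R\to\mathbb R$ is $K$-Lipschitz, then
$\Psi(u)\in\F'$ and $\E(\Psi(u))\le K^2\E(u)$. In particular,
\begin{equation}\label{markov}
0\le\E(\Phi(u))\le\E(u,\Phi(u))
\end{equation}
for every non-decreasing $1$-Lipschitz function $\Phi$. Indeed,
$t\mapsto2\Phi(t)-t$ is $1$-Lipschitz, and \eqref{markov} follows on expanding
$\E(2\Phi(u)-u)\le\E(u)$.

\item[(A2)] \emph{Quasi-continuity} \cite[Theorem 2.1.3, Lemma 2.1.4,
Corollary 2.3.1]{FOT}. Each $u\in\F'$ has a quasi-continuous version. An
inequality between quasi-continuous functions which holds a.e.\ on an open set
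holds quasi-everywhere (q.e.) on it. For an open set $\Omega$,
\[
\F(\Omega)=\{u\in\F:\ u=0\ \text{q.e.\ on }\Omega^c\}.
\]
If $\Omega$ is precompact, then every $u\in\F'\cap L^\infty$ vanishing q.e.\ on
$\Omega^c$ lies in $\F(\Omega)$. Indeed, by regularity some
$\chi\in\F\cap L^\infty$ equals $1$ on $\Omega$, and $u=u\chi\in\F$ by (A1).

\item[(A3)] \emph{Energy measures} \cite[Sections 3.2 and 4.5]{FOT}. Formula
\eqref{bd} holds for quasi-continuous $u,v\in\F'\cap L^\infty$, and sets of zero
capacity are negligible for $\Gamma^{(L)}\langle u,v\rangle$ and, in each
variable, for $J$. The signed measure $\Gamma^{(L)}\langle u,v\rangle$ is
symmetric and bilinear in $u,v$, and is non-negative when $u=v$; hence it obeys
the Cauchy--Schwarz inequality. It vanishes on any open set on which $u$ is
constant. For $u,v,z\in\F'\cap L^\infty$ and $\Psi\in C^1(\mathbb R)$,
\begin{align*}
\dG{uz,v}&=u\,\dG{z,v}+z\,\dG{u,v},\\
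\dG{\Psi(u),v}&=\Psi'(u)\,\dG{u,v}.
\end{align*}

\item[(A4)] \emph{Resolvents} \cite[Sections 1.3, 1.4 and Theorem 4.4.3]{FOT}.
For a non-empty open set $\Omega$, the form $(\E,\F(\Omega))$ is a Dirichlet
form in $L^2(\Omega)$. For $\lambda>0$ and $g\in L^2(\Omega)$ there is a unique
$G_\lambda^\Omega g\in\F(\Omega)$ with
\[
\E(G_\lambda^\Omega g,\psi)+\lambda(G_\lambda^\Omega g,\psi)=(g,\psi)
\qquad\text{for all }\psi\in\F(\Omega).
\]
The operator $G_\lambda^\Omega$ is symmetric, and $0\le g\le1$ implies
$0\le\lambda G_\lambda^\Omega g\le1$. The operator $G$ in \eqref{res} is
$\lambda G_\lambda^\Omega$ with $\lambda=1/W$.
\end{enumerate}

\end{document}
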